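\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\sfUC}{{\mathsf{UC}}}
\newcommand{\eqd}{\stackrel{dist.}{=}}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Assump}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{Brownian Behaviour of the KPZ Fixed Point\\ from the Quadrangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
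\maketitle

\begin{abstract}
Pimentel \cite{Pi} proved three theorems on the Kardar-Parisi-Zhang (KPZ) fixed point: it is H\"older $1/2-$ and locally Brownian in space, the Airy sheet is H\"older $1/2-$ and locally an additive Brownian motion, and at large times the increments approach those of the stationary solution. We give a short proof of all three. The increments of any solution lie between those of two rows of the parabolic Airy sheet. The gap between these rows is a nonnegative mixed difference, and its mean is twice the area of a rectangle. Hence, on an interval of length $\epsilon$, the increments of two solutions differ by an amount of order at most $\epsilon$, which is negligible on the Brownian scale $\sqrt{\epsilon}$.
\end{abstract}

\section{Introduction}

Random growth models with very different microscopic rules are believed to share their large scale fluctuations. For a wide class of interfaces over a one-dimensional substrate, Kardar, Parisi and Zhang \cite{KPZ} predicted that the height at time $n$ fluctuates on the scale $n^{1/3}$ and is correlated over distances of order $n^{2/3}$. The conjectured limit under this scaling is a Markov process $(\fh_t\,,\,t\geq 0)$, the KPZ fixed point \cite{CoQuRe}. Matetski, Quastel and Remenik \cite{MaQuRe} constructed it from exact formulas for the totally asymmetric simple exclusion process. Dauvergne, Ortmann and Vir\'ag \cite{DaOrVi} constructed the directed landscape, a random environment in which a variational formula evolves all initial profiles at once. The two descriptions agree, by work of Nica, Quastel and Remenik \cite{NiQuRe}.

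Brownian motion appears in this process at small distances and at large times. This was shown with exact formulas by H\"agg \cite{Ha} for the Airy$_2$ process, and in \cite{MaQuRe} for general initial profiles, with convergence of finite dimensional distributions. A second approach couples a discrete model to its stationary versions \cite{CaPi,Pi1,Pi2}. Pimentel \cite{Pi} carried out this coupling directly in the directed landscape and obtained Theorems \ref{Local}, \ref{Sheet} and \ref{Long} below. His proof traps a solution between two stationary solutions with drifts $\pm\mu$. It relies on a comparison principle for maximizers, on attractiveness, and on a choice of $\mu$ that depends on the scale.

Stronger forms of some of these statements are known. A finer modulus of continuity for the landscape is derived in \cite{DaOrVi} from two-point tail bounds. Sarkar and Vir\'ag \cite{SaVi} proved that the increments of $\fh_t$ are absolutely continuous with respect to Brownian motion on compacts, and Tassopoulos and Sarkar \cite{TaSa} proved that the two laws are equivalent. Both papers use last-passage percolation across the Airy line ensemble and its Brownian Gibbs property \cite{CoHa}. Busani, Sepp\"al\"ainen and Sorensen \cite{BuSeSo} showed, under conditions on the asymptotic slopes only, that on a fixed interval the increments agree exactly with stationary ones with probability tending to one. They combine the comparison principle of \cite{Pi} with the stationary horizon. We neither use nor recover these refinements.

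The purpose of this article is to give a simpler proof of the three theorems of \cite{Pi}. We keep the plan of trapping increments between two barriers and applying Markov's inequality to the gap, but our barriers are two rows $\cL(\pm R,\cdot)$ of the parabolic Airy sheet. The comparison is then immediate from the quadrangle inequality, and the mean gap can be read off the parabola. We need no drifted solutions, no attractiveness, and no modulus of continuity estimates for tightness. Stationarity of the sheet in its first variable gives both the H\"older regularity and the independence in Theorem \ref{Sheet}. In \cite{Pi} that independence requires cutting the landscape at time $1/2$ and running two further couplings.

The objects we use are not new. The monotone difference of two rows was studied by Basu, Ganguly and Hammond \cite{BaGaHa} and by Ganguly and Hegde \cite{GaHe}. The mixed differences of the sheet form the shock measure of Dauvergne and Vir\'ag \cite[Section 4]{DaVi}, who split a sheet into one row, one column and this measure in order to prove tightness for discrete models. We use the same splitting in Section \ref{ProofSheet}. Our contribution is to show that the mean of this measure, together with stationarity, is enough to carry the Brownian behaviour of a single solution to all the others and to the sheet.

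\section{Main Results}

\subsection{The Airy Sheet and the KPZ Fixed Point}

For a function $\ff$ on $\R$ or $\R^2$, and $\gamma>0$, write
$$S_\gamma\ff(v):=\gamma^{-1}\ff(\gamma^2v)\quad\mbox{ and }\quad\Delta\ff(v):=\ff(v)-\ff(0)\,.$$
The directed landscape \cite{DaOrVi} is a random continuous function $\cL(x,s;y,t)$, defined for $s<t$, which obeys the metric composition law
\begin{equation}\label{Comp}
\cL(x,r;y,t)=\max_{z\in\R}\left\{\cL(x,r;z,s)+\cL(z,s;y,t)\right\}\,,\quad r<s<t\,.
\end{equation}
The parabolic Airy sheet and the stationary Airy sheet are
$$\cL(x,y):=\cL(x,0;y,1)\quad\mbox{ and }\quad\cA(x,y):=\cL(x,y)+(x-y)^2\,.$$
It is part of the definition of the landscape that, for every $t>0$,
\begin{equation}\label{SheetScaling}
\cL^{(t)}:=S_{t^{1/3}}\cL(\cdot,0;\cdot,t)\eqd\cL(\cdot,\cdot)\,.
\end{equation}

\begin{Definition}
The space $\sfUC$ consists of the upper semicontinuous $\ff:\R\to[-\infty,\infty)$ that are not identically $-\infty$ and satisfy $\ff(z)\leq C(1+|z|)$ for some $C<\infty$. The KPZ fixed point started from $\ff\in\sfUC$ is
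\begin{equation}\label{Evo}
\fh_t(x;\ff):=\sup_{z\in\R}\left\{\ff(z)+\cL(z,0;x,t)\right\}\,.
\end{equation}
\end{Definition}

If $\fd_z$ equals $0$ at $z$ and $-\infty$ elsewhere, then $\fh_1(\cdot;\fd_z)=\cL(z,\cdot)$. A change of variables in \eqref{Evo} gives
\begin{equation}\label{Scaling}
S_\gamma\fh_t(x;\ff)=\sup_{z\in\R}\left\{S_\gamma\ff(z)+\cL^{(t)}(z,x)\right\}\,,\quad\gamma=t^{1/3}\,.
\end{equation}
So time $t$ reduces to time $1$, with another copy of the sheet and the initial profile $S_\gamma\ff\in\sfUC$.

Throughout, $\fb$ is a two-sided Brownian motion with diffusion coefficient $2$, independent of $\cL$. The initial profile $\fh$ is any random element of $\sfUC$, and it may depend on $\fb$ and $\cL$. Convergence in distribution refers to uniform convergence on compact sets. We use the following four standard facts, all of which are also inputs in \cite{Pi}.

\begin{itemize}
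\item[(A1)] \emph{Symmetries} \cite[Remark 1.1 and Lemma 9.1]{DaOrVi}. The law of $\cA$ is invariant under all translations of $\R^2$ and under $(x,y)\mapsto(-y,-x)$. The variable $\cA(0,0)$ has the Tracy-Widom (GUE) law, so it is integrable.
\item[(A2)] \emph{Geodesics} \cite[Section 13]{DaOrVi}. Almost surely, any two points $(x,0)$ and $(y,1)$ are joined by a continuous path $(\pi(s),s)$ such that $\cL(x,y)=\cL(x,0;\pi(s),s)+\cL(\pi(s),s;y,1)$ for all $s\in(0,1)$.
\item[(A3)] \emph{Growth of the Airy$_2$ process} \cite[Proposition 2.13]{CoLiWa}. Almost surely, $\cA(0,z)\leq z^2/2$ for all large $|z|$. By (A1), the same holds for $\cA(z,x)$, for each fixed $x$.
\item[(A4)] \emph{Invariance of Brownian motion} (\cite[Theorem 4.5]{MaQuRe} with \cite{NiQuRe}). For every $t>0$ we have $\Delta\fh_t(\cdot;\fb)\eqd\fb$.
\end{itemize}

\subsection{H\"older Regularity and Local Brownian Behaviour}

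For a subset $D$ of $\R$ or $\R^2$, let
$$\|\ff\|_{\beta,D}:=\sup\left\{\frac{|\ff(v)-\ff(w)|}{|v-w|_\infty^\beta}\,:\,v,w\in D\,,\ v\neq w\right\}\,.$$

\begin{thm}\label{Local}
Let $a,t>0$ and $\beta\in[0,1/2)$. Then $\|\fh_t(\cdot;\fh)\|_{\beta,[-a,a]}<\infty$ almost surely, and
$$\lim_{\epsilon\to0^+}S_{\sqrt\epsilon}\Delta\fh_t(\cdot;\fh)\eqd\fb\,.$$
\end{thm}

Let $\cB(x,y):=\fb_1(x)+\fb_2(y)$, where $\fb_1$ and $\fb_2$ are independent copies of $\fb$.

\begin{thm}\label{Sheet}
Let $a>0$ and $\beta\in[0,1/2)$. Then $\|\cA\|_{\beta,[-a,a]^2}<\infty$ almost surely, and
$$\lim_{\epsilon\to0^+}S_{\sqrt\epsilon}\Delta\cA\eqd\cB\,,\qquad\lim_{t\to\infty}\Delta\cL(\cdot,0;\cdot,t)\eqd\cB\,.$$
\end{thm}

\subsection{Long Time Behaviour}

The hypothesis on the initial profile is the one made in \cite{Pi}.

\begin{Assump}\label{Growth}
There are a constant $c>0$ and a function $\psi$, with $\lim_{r\to\infty}\psi(r)=0$, such that
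$$\P\left(S_\gamma\fh(z)\leq r|z|\ \mbox{ for all }|z|\geq1\right)\geq1-\psi(r)\quad\mbox{ whenever }\gamma\geq c\mbox{ and }r\geq1\,.$$
\end{Assump}

\begin{thm}\label{Long}
Under Assumption \ref{Growth} there is a function $\phi$, with $\lim_{r\to\infty}\phi(r)=0$, such that for all $a,\eta>0$ and $t\geq\max\{c^3,a^{3/2}\}$,
\begin{equation}\label{LongBound}
\P\Big(\sup_{|x|\leq a}|\Delta\fh_t(x;\fh)-\Delta\fh_t(x;\fb)|>\eta\sqrt a\Big)\leq\phi(r_t)+\frac{1}{\eta r_t}\,,\quad\mbox{ where }r_t:=\big(t^{2/3}/a\big)^{1/4}\,.
\end{equation}
If $a=a_t$ and $a_tt^{-2/3}\to0$ as $t\to\infty$, then this probability tends to zero, and
$$\lim_{t\to\infty}S_{\sqrt{a_t}}\Delta\fh_t(\cdot;\fh)\eqd\fb\,.$$
\end{thm}

\section{Geometry and Comparison}

For a rectangle $Q=[z,z']\times[x,x']$, define the mixed difference
$$\nu(Q):=\cL(z',x')-\cL(z',x)-\cL(z,x')+\cL(z,x)\,.$$
Its nonnegativity is the quadrangle inequality \cite[Lemma 9.1]{DaOrVi}, whose usual proof we include.

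\begin{prop}[Rectangles]\label{Rect}
Almost surely, $0\leq\nu(Q')\leq\nu(Q)$ for all rectangles $Q'\subseteq Q$. For each fixed rectangle,
\begin{equation}\label{Mean}
\E\nu(Q)=2\,\mathrm{area}(Q)\,.
\end{equation}
\end{prop}

\begin{proof}
Let $z<z'$ and $x<x'$. A geodesic from $(z,0)$ to $(x',1)$ meets a geodesic from $(z',0)$ to $(x,1)$ at some space-time point $p$. By (A2) and \eqref{Comp},
$$\cL(z,x')+\cL(z',x)=\cL(z,0;p)+\cL(p;x',1)+\cL(z',0;p)+\cL(p;x,1)\leq\cL(z,x)+\cL(z',x')\,.$$
Thus $\nu\geq0$. Since $\nu$ is additive when a rectangle is cut in two, it is monotone. By (A1), $\E\cL(z,x)=\E\cA(0,0)-z^2-x^2+2zx$. Only the last term has a nonzero mixed difference, and this difference is $2(z'-z)(x'-x)$.
\end{proof}

We will mostly use $\nu\geq0$ in the following form:
\begin{equation}\label{Quad}
\mbox{if }x\leq y\,,\mbox{ then }\ z\mapsto\cL(z,y)-\cL(z,x)\ \mbox{ is nondecreasing.}
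\end{equation}
Call $\ff\in\sfUC$ \emph{$(R,a)$-localized} if, for every $|x|\leq a$, the supremum defining $\fh_1(x;\ff)$ is unchanged when restricted to $|z|\leq R$. In that case $\fh_1(x;\ff)$ is finite for $|x|\leq a$.

\begin{prop}[Comparison with Two Rows]\label{Compare}
If $\ff$ is $(R,a)$-localized, then for $-a\leq x<y\leq a$,
\begin{equation}\label{Sandwich}
\cL(-R,y)-\cL(-R,x)\leq\fh_1(y;\ff)-\fh_1(x;\ff)\leq\cL(R,y)-\cL(R,x)\,.
\end{equation}
If $\fg$ is also $(R,a)$-localized, then
\begin{equation}\label{Gap}
\sup_{|x|\leq a}|\Delta\fh_1(x;\ff)-\Delta\fh_1(x;\fg)|\leq\nu\big([-R,R]\times[-a,a]\big)\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\ell$ and $\ell'$ be the lower and upper bounds in \eqref{Sandwich}. By \eqref{Quad}, for $|z|\leq R$,
$$\cL(z,x)+\ell\leq\cL(z,y)\leq\cL(z,x)+\ell'\,.$$
Add $\ff(z)$ and take the supremum over $|z|\leq R$ to get \eqref{Sandwich}. The interval $[\ell,\ell']$ does not depend on the profile, and its length is $\nu([-R,R]\times[x,y])$. Taking one of $x,y$ equal to $0$ and using the monotonicity of $\nu$ gives \eqref{Gap}.
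\end{proof}

\section{Proof of the Theorems}

\subsection{Localization and Loss of Memory}

For an integer $K\geq1$, let $\sfUC_K$ be the set of $\ff\in\sfUC$ such that
$$\ff(z)\leq K|z|\ \mbox{ for all }|z|\geq K\,,\quad\mbox{ and }\quad\ff(z_0)\geq-K\ \mbox{ for some }|z_0|\leq K\,.$$
These sets increase to $\sfUC$. Hence $\P(\ff\notin\sfUC_K)\to0$ as $K\to\infty$, for any random $\ff\in\sfUC$.

\begin{lem}\label{Loc}
There are almost surely finite random integers $N_K$, determined by the sheet, such that every $\ff\in\sfUC_K$ is $(R,K)$-localized for all $R\geq N_K$.
\end{lem}

\begin{proof}
For $|x|\leq K$ and $\pm z\geq0$, \eqref{Quad} gives $\cL(z,x)\leq\cL(z,\pm K)+\cL(0,x)-\cL(0,\pm K)$. By (A3) and the parabola, $K|z|+\cL(z,x)$ therefore tends to $-\infty$ as $|z|\to\infty$, uniformly in $|x|\leq K$. Let $N_K\geq K$ be the least integer such that
$$K|z|+\cL(z,x)<-K+\min_{[-K,K]^2}\cL\quad\mbox{ for all }|z|>N_K\mbox{ and }|x|\leq K\,.$$
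For such $z$ and $x$, and $\ff\in\sfUC_K$, we get $\ff(z)+\cL(z,x)<\ff(z_0)+\cL(z_0,x)$. Since $|z_0|\leq N_K$, the lemma follows.
\end{proof}

All the limit theorems come from the next estimate.

\begin{lem}\label{Forget}
Let $\ff$ and $\fg$ be random elements of $\sfUC$, coupled with $\cL$ in any way. For all integers $K\geq1$, all $\delta\in(0,1]$ and all $R,u>0$,
$$\P\Big(\sup_{|x|\leq\delta}|\Delta\fh_1(x;\ff)-\Delta\fh_1(x;\fg)|>u\Big)\leq\P(\ff\notin\sfUC_K)+\P(\fg\notin\sfUC_K)+\P(N_K>R)+\frac{8R\delta}{u}\,.$$
\end{lem}

\begin{proof}
Outside the three events on the right, both profiles are $(R,\delta)$-localized. By \eqref{Gap}, the supremum is then at most $\nu([-R,R]\times[-\delta,\delta])$. This variable is nonnegative and has mean $8R\delta$ by \eqref{Mean}, so Markov's inequality applies.
\end{proof}

\subsection{Proof of Theorem \ref{Local}}

By \eqref{Scaling} we may assume that $t=1$.

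\medskip\noindent\emph{The local limit.}
Fix $m,\eta>0$. Apply Lemma \ref{Forget} to $\fh$ and $\fb$, with $\delta=m\epsilon$ and $u=\eta\sqrt\epsilon$. The last term of the bound is $8Rm\sqrt\epsilon/\eta$. Letting $\epsilon\to0$, then $R\to\infty$, then $K\to\infty$, we find that
$$\sup_{|x|\leq m}\left|S_{\sqrt\epsilon}\Delta\fh_1(x;\fh)-S_{\sqrt\epsilon}\Delta\fh_1(x;\fb)\right|\to0\quad\mbox{ in probability.}$$
By (A4) and Brownian scaling, the second process has the law of $\fb$ for every $\epsilon$. This proves the limit.

\medskip\noindent\emph{H\"older regularity.}
We first read \eqref{Sandwich} as a bound on the rows. Consider the events
$$H^\pm(z):=\left\{\sup_{-a\leq x<y\leq a}\frac{\pm\big(\cL(z,y)-\cL(z,x)\big)}{(y-x)^\beta}<\infty\right\}\,.$$
Since the parabola is smooth, these events do not change if $\cL$ is replaced by $\cA$. By (A1), the probabilities $p^\pm:=\P(H^\pm(z))$ do not depend on $z$.

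Let $K\geq a$, and suppose that $\fb\in\sfUC_K$ and $N_K\leq R$. Then \eqref{Sandwich} holds with $\ff=\fb$. By (A4), its middle term is the increment of a Brownian motion, which is almost surely $\beta$-H\"older on $[-a,a]$. So the left inequality implies $H^+(-R)$, and the right inequality implies $H^-(R)$. Hence
$$p^\pm\geq\P\left(\fb\in\sfUC_K\,,\ N_K\leq R\right)\,.$$
Letting $R\to\infty$ and then $K\to\infty$ gives $p^\pm=1$. Thus, almost surely, $\|\cL(n,\cdot)\|_{\beta,[-a,a]}<\infty$ for every integer $n$.

Now use \eqref{Sandwich} again, with $R=N_K$. Almost surely, for all integers $K\geq a$,
\begin{equation}\label{UnifHolder}
\sup_{\ff\in\sfUC_K}\|\fh_1(\cdot;\ff)\|_{\beta,[-a,a]}\leq\max_\pm\|\cL(\pm N_K,\cdot)\|_{\beta,[-a,a]}<\infty\,.
\end{equation}
Every profile belongs to some $\sfUC_K$, so the regularity holds for all initial profiles simultaneously.\hfill$\Box$

\subsection{Proof of Theorem \ref{Sheet}}\label{ProofSheet}

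\noindent\emph{H\"older regularity.}
If $|z|\leq a\leq K$ then $\fd_z\in\sfUC_K$. By \eqref{UnifHolder}, the rows $\cL(z,\cdot)$ with $|z|\leq a$ are uniformly $\beta$-H\"older on $[-a,a]$. By the reflection in (A1), so are the columns. Changing one coordinate at a time shows that $\cL$, and hence $\cA$, is $\beta$-H\"older on $[-a,a]^2$.

\medskip\noindent\emph{The limit is additive.}
Let
$$W_\epsilon:=S_{\sqrt\epsilon}\Delta\cL\,,\qquad U_\epsilon(x):=W_\epsilon(x,0)\,,\qquad V_\epsilon(y):=W_\epsilon(0,y)\,.$$
We have $S_{\sqrt\epsilon}\Delta\cA(x,y)=W_\epsilon(x,y)+\epsilon^{3/2}(x-y)^2$. Also, by \eqref{SheetScaling}, $\Delta\cL(\cdot,0;\cdot,t)\eqd W_\epsilon$ for $\epsilon=t^{-2/3}$. So it suffices to prove that $W_\epsilon\to\cB$ in distribution.

Theorem \ref{Local} with $\fh=\fd_0$ gives $V_\epsilon\to\fb$ in distribution, and the reflection in (A1) gives the same for $U_\epsilon$. In particular, the pair $(U_\epsilon,V_\epsilon)$ is tight as $\epsilon\to0$. Up to sign, $W_\epsilon(x,y)-U_\epsilon(x)-V_\epsilon(y)$ equals $\epsilon^{-1/2}\nu(Q)$, where $Q$ has opposite corners $(0,0)$ and $(\epsilon x,\epsilon y)$. By Proposition \ref{Rect},
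$$\E\sup_{|x|,|y|\leq m}|W_\epsilon(x,y)-U_\epsilon(x)-V_\epsilon(y)|\leq\epsilon^{-1/2}\,\E\nu\big([-m\epsilon,m\epsilon]^2\big)=8m^2\epsilon^{3/2}\,.$$
Therefore every sequence $\epsilon\to0$ has a subsequence along which $W_\epsilon$ converges in distribution to a field $W(x,y)=U(x)+V(y)$, where $U$ and $V$ each have the law of $\fb$.

\medskip\noindent\emph{The summands are independent.}
Fix $s\in\R$. By (A1), the continuous map $w\mapsto w(s+\cdot,\cdot)-w(s,0)$ preserves the law of $S_{\sqrt\epsilon}\Delta\cA$, and hence the law of $W$. Restricting to the two axes, we get
$$(U^s,V)\eqd(U,V)\,,\quad\mbox{ where }U^s(x):=U(s+x)-U(s)\,.$$
We conclude with the classical averaging argument from ergodic theory. Let $F$ and $G$ be bounded measurable functions of a path restricted to $[-m,m]$. The variables $F(U^{2mj})$, $j\geq1$, are independent and identically distributed. By the law of large numbers and bounded convergence,
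$$\E\big[F(U)G(V)\big]=\E\Big[\frac1n\sum_{j=1}^nF(U^{2mj})\,G(V)\Big]\ \longrightarrow\ \E F(U)\;\E G(V)\quad\mbox{ as }n\to\infty\,.$$
As $m$ is arbitrary, $U$ and $V$ are independent. Thus every subsequential limit $W$ has the law of $\cB$.\hfill$\Box$

\subsection{Proof of Theorem \ref{Long}}

Let $\gamma\geq c$. If $\fh(z_0)\geq-cK$ for some $|z_0|\leq c^2K$, then $|z_0/\gamma^2|\leq K$ and $S_\gamma\fh(z_0/\gamma^2)\geq-K$. By Assumption \ref{Growth} and Brownian scaling,
$$\P(S_\gamma\fh\notin\sfUC_K)+\P(S_\gamma\fb\notin\sfUC_K)\leq q_K:=\psi(K)+\P\Big(\max_{|z|\leq c^2K}\fh(z)<-cK\Big)+\P(\fb\notin\sfUC_K)\,.$$
The number $q_K$ does not depend on $\gamma$. It tends to zero as $K\to\infty$, because $\fh$ is not identically $-\infty$. Define
$$\phi(r):=\inf_{K\geq1}\left\{q_K+\P(N_K>r/8)\right\}\,.$$
This function does not depend on $a$, $t$ or $\eta$. Since $\limsup_{r\to\infty}\phi(r)\leq q_K$ for every $K$, we have $\phi(r)\to0$.

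Now let $t\geq\max\{c^3,a^{3/2}\}$, so that $\gamma:=t^{1/3}\geq c$ and $\delta:=a/\gamma^2=r_t^{-4}\leq1$. By \eqref{Scaling}, the event in \eqref{LongBound} is the event in Lemma \ref{Forget} for the sheet $\cL^{(t)}$, the profiles $S_\gamma\fh$ and $S_\gamma\fb$, and the level $u=\eta\sqrt a/\gamma=\eta\sqrt\delta$. Take $R=r_t/8$ and the infimum over $K$. The probability is then at most
$$\phi(r_t)+\frac{r_t\,\delta}{\eta\sqrt\delta}=\phi(r_t)+\frac{1}{\eta r_t}\,,$$
which is \eqref{LongBound}.

Finally, suppose that $a_tt^{-2/3}\to0$, and fix $m>0$. With $a=ma_t$, the condition on $t$ holds for all large $t$, and $r_t\to\infty$. So for every $\eta>0$ the probability in \eqref{LongBound} tends to zero, that is,
$$\sup_{|x|\leq m}\left|S_{\sqrt{a_t}}\Delta\fh_t(x;\fh)-S_{\sqrt{a_t}}\Delta\fh_t(x;\fb)\right|\to0\quad\mbox{ in probability.}$$
By (A4), the second process has the law of $\fb$ for every $t$, which completes the proof.\hfill$\Box$

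\begin{thebibliography}{99}

\bibitem{BaGaHa}
\textsc{R. Basu, S. Ganguly and A. Hammond}. Fractal geometry of Airy$_2$ processes coupled via the Airy sheet. \emph{Ann. Probab.} {\bf 49}:485--505 (2021).

\bibitem{BuSeSo}
\textsc{O. Busani, T. Sepp\"al\"ainen and E. Sorensen}. The stationary horizon and semi-infinite geodesics in the directed landscape. \emph{Ann. Probab.} {\bf 52}:1--66 (2024).

\bibitem{CaPi}
\textsc{E. Cator and L.~P.~R. Pimentel}. On the local fluctuations of last-passage percolation models. \emph{Stoch. Proc. Appl.} {\bf 125} (2015).

\bibitem{CoHa}
\textsc{I. Corwin and A. Hammond}. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} {\bf 195}:441--508 (2014).

\bibitem{CoLiWa}
\textsc{I. Corwin, Z. Liu and D. Wang}. Fluctuations of TASEP and LPP with general initial data. \emph{Ann. Appl. Probab.} {\bf 26}:2030--2082 (2016).

\bibitem{CoQuRe}
\textsc{I. Corwin, J. Quastel and D. Remenik}. Renormalization fixed point of the KPZ universality class. \emph{J. Stat. Phys.} {\bf 160}:815--834 (2015).

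\bibitem{DaOrVi}
\textsc{D. Dauvergne, J. Ortmann and B. Vir\'ag}. The directed landscape. \emph{Acta Math.} {\bf 229}:201--285 (2022).

\bibitem{DaVi}
\textsc{D. Dauvergne and B. Vir\'ag}. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.

\bibitem{GaHe}
\textsc{S. Ganguly and M. Hegde}. Local and global comparisons of the Airy difference profile to Brownian local time. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 59} (2023).

\bibitem{Ha}
\textsc{J. H\"agg}. Local Gaussian fluctuations in the Airy and discrete PNG processes. \emph{Ann. Probab.} {\bf 36}:1059--1092 (2008).

\bibitem{KPZ}
\textsc{M. Kardar, G. Parisi and Y.-C. Zhang}. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} {\bf 56}:889--892 (1986).

\bibitem{MaQuRe}
\textsc{K. Matetski, J. Quastel and D. Remenik}. The KPZ fixed point. \emph{Acta Math.} {\bf 227}:115--203 (2021).

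\bibitem{NiQuRe}
\textsc{M. Nica, J. Quastel and D. Remenik}. One-sided reflected Brownian motions and the KPZ fixed point. \emph{Forum Math. Sigma} {\bf 8}:e63 (2020).

\bibitem{Pi1}
\textsc{L.~P.~R. Pimentel}. Local behavior of Airy processes. \emph{J. Stat. Phys.} {\bf 173}:1614--1638 (2018).

\bibitem{Pi2}
\textsc{L.~P.~R. Pimentel}. Ergodicity of the KPZ fixed point. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 18}:963--983 (2021).

\bibitem{Pi}
\textsc{L.~P.~R. Pimentel}. Brownian aspects of the KPZ fixed point. In \emph{In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}, Birkh\"auser (2021). We refer to the arXiv version of December 2019.

\bibitem{SaVi}
\textsc{S. Sarkar and B. Vir\'ag}. Brownian absolute continuity of the KPZ fixed point with arbitrary initial condition. \emph{Ann. Probab.} {\bf 49}:1718--1737 (2021).

\bibitem{TaSa}
\textsc{P. Tassopoulos and S. Sarkar}. The KPZ fixed point and Brownian motion share the same null sets. arXiv:2604.03358.

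\end{thebibliography}
\end{document}
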